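\documentclass[12pt,a4paper]{amsart}

\usepackage[margin=1.1in]{geometry}
\usepackage{amssymb,mathrsfs}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{Theorem}{Theorem}
\newtheorem{Proposition}{Proposition}[section]
\newtheorem{Lemma}[Proposition]{Lemma}
\newtheorem{Corollary}[Proposition]{Corollary}

\theoremstyle{definition}
\newtheorem{Definition}{Definition}
\newtheorem{Hypothesis}{Hypothesis}
\renewcommand{\theHypothesis}{\Alph{Hypothesis}}

\theoremstyle{remark}
\newtheorem{Remark}[Proposition]{Remark}
\newtheorem{Example}{Example}
\newtheorem*{Notations}{Notations}

\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\Ci}{\mathscr{C}^\infty}
\newcommand{\de}{\partial}
\newcommand{\e}{\varepsilon}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\supp}{supp}

\begin{document}

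\title[The sharp Levi condition in one space variable]
{The sharp Levi condition\\ for a class of weakly hyperbolic equations\\ in one space variable}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\tableofcontents

\section{Introduction}

Our subject is the Cauchy Problem
\begin{equation}\label{CP}
Lu=f(t,x),\qquad \de_t^ju(0,x)=\varphi_j(x),\quad 0\le j\le m-1,
\end{equation}
in the half-plane $\HH=[0,\infty[\,\times\R$, for an operator of order $m\ge2$,
\[
L=P(t,x;\de_t,\de_x)+\sum_{d=0}^{m-1}R_d(t,x;\de_t,\de_x).
\]
The coefficients are complex valued and belong to $\Ci(\R^2)$. The symbol $R_d(t,x;\tau,\xi)$ is homogeneous of degree $d$ in $(\tau,\xi)$. The following assumption is in force throughout.

\begin{Hypothesis}\label{HA}
The principal symbol has the form
\[
P(t,x;\tau,\xi)=\prod_{j=1}^m\bigl(\tau-\tau_j(t,x)\,\xi\bigr),
\]
with roots $\tau_j$ that are real on $\R^2$ and bounded on each strip $[0,T]\times\R$.
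\end{Hypothesis}

\begin{Notations}
When $\xi$ is omitted from a symbol, it is equal to $1$. Unless otherwise stated, $\tau_1\le\dots\le\tau_m$. By Bronshtein's theorem \cite{B}, \cite{PR}, the roots are then locally Lipschitz, with constants controlled by the local $\mathscr C^m$ norms of the coefficients. We put
\[
X_j=\de_t-\tau_j\de_x,\qquad \kappa_j=X_j\tau_j,\qquad
\Lambda(\delta)=\log(e+1/\delta),\qquad \omega(\delta)=\delta\Lambda(\delta).
\]
Expressions such as $\delta\Lambda(\delta)^k$ are read as $0$ at $\delta=0$. Up to sign, $\kappa_j$ is the acceleration of the $j$-th family of characteristic curves.
\end{Notations}

We call \eqref{CP} \emph{well-posed} if, for all $T>0$, $f\in\Ci([0,T[\,\times\R)$ and $\varphi_j\in\Ci(\R)$, it has exactly one solution in $\Ci([0,T[\,\times\R)$.
\smallskip

For constant coefficients, well-posedness amounts to Petrowsky's condition \cite{Pe}: the zeros of $L(\tau,i\xi)$ with $\xi\in\R$ satisfy $\re\tau\le C\log(2+|\xi|)$. G\aa rding \cite{G} showed that one then has $\re\tau\le C$. Algebraic forms of this condition are due to Peyser \cite{P1} and Svensson \cite{Sv}. We recall the former.

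\begin{Definition}
The \emph{reduced polynomials} of a polynomial are its quotients by its monic linear factors. The operator $L$ is \emph{properly hyperbolic} on $K\subset\HH$ if, for $1\le d\le m-1$, the polynomial $R_d(t,x;\cdot)$ is a linear combination of the reduced polynomials of $\de_\tau^{m-1-d}P(t,x;\cdot)$, with coefficients bounded on $K$. If $K$ is not specified, this is required for every compact $K$.
\end{Definition}

If $P$ has constant coefficients, proper hyperbolicity is sufficient for well-posedness (Dunn \cite{D}) and also necessary (Wakabayashi \cite{W1}). The result closest to ours is that of Spagnolo and Taglialatela \cite{ST2}, which extends their work \cite{ST1} on homogeneous equations. They proved that proper hyperbolicity is still sufficient when $P$ depends only on $x$ and satisfies the condition of Colombini and Orr\`u \cite{CO},
\begin{equation}\label{CO}
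\tau_j^2+\tau_k^2\le M(\tau_j-\tau_k)^2,\qquad j\ne k .
\end{equation}
Garetto \cite{Gar} later gave sufficient conditions of the same nature for some special equations in any space dimension.

Necessary conditions at points of finite degeneracy go back to Ivrii and Petkov \cite{IP}; see also Mandai \cite{M} for degeneracy in the space variables. Necessary and sufficient conditions were found by Nishitani \cite{Ni} for second order equations with analytic coefficients in two variables, and by Wakabayashi \cite{W3} for a class of principal symbols that can be reduced microlocally to constant coefficients. Condition \eqref{CO}, however, allows the roots to meet on any closed set and to infinite order. To our knowledge, no necessary and sufficient condition was available in this setting, even for $u_{tt}-a(x)u_{xx}+b(x)u_x=f$.
\smallskip

We show that the right condition is Petrowsky's rather than G\aa rding's, imposed on the operators with frozen coefficients. At the same time we weaken \eqref{CO} and allow $P$ to depend on $t$.

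\begin{Hypothesis}\label{HB}
For each compact $K\subset\HH$ there is $M$ such that
\[
|\kappa_j|\le M\,\omega(|\tau_j-\tau_k|)\quad\text{a.e. on }K,\qquad j\ne k .
\]
\end{Hypothesis}

\begin{Hypothesis}\label{HC}
For each compact $K\subset\HH$ there is $C$ such that
\[
L(t,x;\tau,i\xi)\ne0\qquad\text{if }\ (t,x)\in K,\quad \xi\in\R,\quad \re\tau>C\log(2+|\xi|).
\]
\end{Hypothesis}

Hypothesis \ref{HC} is an explicit Levi condition. Let $\Pi_d=\Pi_d(t,x;\tau)$ be the product of the $d$ largest among the numbers $|\tau-\tau_j(t,x)|$. By Proposition \ref{P-equiv} below, Hypothesis \ref{HC} holds if and only if, locally uniformly in $(t,x)$,
\begin{equation}\label{explicit}
|R_d(t,x;\tau)|\le C\,\Pi_d\,\Bigl(\log\Bigl(e+\frac1{\Pi_d}\Bigr)\Bigr)^{m-d},\qquad \tau\in\R,\quad 1\le d\le m-1 .
\end{equation}
Proper hyperbolicity is the same inequality without the logarithm.

\begin{Theorem}\label{T1}
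Under Hypotheses \ref{HA}, \ref{HB} and \ref{HC}, the Problem \eqref{CP} is well-posed.
\end{Theorem}

If $P$ does not depend on $t$, then $\kappa_j=-\tau_j\tau_j'$, so that \eqref{CO} implies Hypothesis \ref{HB}. Hence Theorem \ref{T1} contains the theorem of \cite{ST2} (for its local part, see Remark \ref{R-local}). Unlike \eqref{CO}, Hypothesis \ref{HB} also holds for every $P$ with constant coefficients, and for roots such as $\sin^2x\pm\sin^3x$.

For the converse we need a restriction on the way in which $t$ enters.

\begin{Definition}
A function is \emph{tame} if it has the form $F(t,g(x))$, where $g\in\Ci(\R;\R^\nu)$ for some $\nu$, and $F$ is analytic in a neighbourhood of $[0,\infty[\,\times g(\R)$.
\end{Definition}

Every smooth function of $x$ is tame. So are the polynomials in $t$ with smooth coefficients, and the analytic functions of $(t,x)$.

\begin{Theorem}\label{T2}
Assume Hypotheses \ref{HA} and \ref{HB}, and let \eqref{CP} be well-posed.
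\begin{enumerate}
\item[(i)] For every $\vartheta>0$, Hypothesis \ref{HC} holds with $(1+|\xi|)^\vartheta$ in place of $\log(2+|\xi|)$.
\item[(ii)] Suppose that the coefficients of $L$ are tame, and that on each compact subset of $\HH$ we have a.e., for some $M$ and some $\eta\in\,]0,1]$,
\begin{equation}\label{Bplus}
|\kappa_j|\le M|\tau_j-\tau_k|,\qquad |\tau_j|\le M|\tau_j-\tau_k|^{\eta},\qquad j\ne k .
\end{equation}
Then Hypothesis \ref{HC} holds.
\end{enumerate}
\end{Theorem}

For $P$ independent of $t$, \eqref{CO} implies \eqref{Bplus}. Thus we obtain:

\begin{Corollary}\label{Cor}
Let $P$ depend only on $x$ and satisfy Hypothesis \ref{HA} and \eqref{CO}. Let the lower order coefficients be smooth functions of $x$ or, more generally, tame functions. Then \eqref{CP} is well-posed if and only if \eqref{explicit} holds.
\end{Corollary}

\begin{Example}
Let $a\ge0$ be smooth and bounded. The Problem for $u_{tt}-a(x)u_{xx}+b(x)u_x=f$ is well-posed if and only if, locally,
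\[
|b|\le C\sqrt a\,\log(e+1/a).
\]
For $a=e^{-2/x^2}$ and $b=x^{-k}e^{-1/x^2}$ this means $k\le2$, while proper hyperbolicity means $k\le0$. For the operator $\de_t^3-a(x)\de_t\de_x^2+b_1(x)\de_x^2+b_2(x)\de_t\de_x+b_3(x)\de_t^2$ of \cite[\S3]{Gar}, the necessary and sufficient condition is $|b_1|\le Ca\,\Lambda(a)$ and $|b_2|\le C\sqrt a\,\Lambda(a)$, locally.
\end{Example}

We say that a symbol $P$ independent of $t$ is \emph{of finite type} if its roots can be labelled as smooth functions, in such a way that each difference $\tau_j-\tau_k$ either vanishes identically or has only zeros of finite order. By Rellich's theorem (see \cite{AKLM}), this is so if the coefficients of $P$ are analytic. In this case neither the logarithm nor tameness plays any role, and we can say exactly to which principal symbols the theorem of Dunn and Wakabayashi extends.

\begin{Theorem}\label{T3}
Let $P$ depend only on $x$, satisfy Hypothesis \ref{HA}, and be of finite type. The following are equivalent:
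\begin{enumerate}
\item on each compact interval, $|\tau_j\tau_j'|\le M|\tau_j-\tau_k|$ for some $M$ and all $j\ne k$;
\item for arbitrary smooth lower order terms, \eqref{CP} is well-posed if and only if $L$ is properly hyperbolic.
\end{enumerate}
\end{Theorem}

\begin{Remark}
Whenever the roots can be labelled as smooth functions, Hypothesis \ref{HB} is necessary for well-posedness to be equivalent to Hypothesis \ref{HC} (Proposition \ref{P-opt}). We do not claim that the stronger condition \eqref{Bplus} is optimal in Theorem \ref{T2}\,(ii).
\end{Remark}

\begin{Remark}
If $P$ is infinitely degenerate and the lower order terms are arbitrary smooth functions of $(t,x)$, a gap remains between Theorem \ref{T1} and Theorem \ref{T2}\,(i). No condition on the terms of positive order can close it. Indeed, in \S\ref{S-ex} we construct a well-posed second order equation, with $P$ independent of $t$ and satisfying \eqref{CO}, which becomes ill-posed when a smooth term of order zero is added. The same example shows that Corollary \ref{Cor} is false without tameness, even for coefficients that are entire in $t$.
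\end{Remark}

\noindent\textbf{Outline of the proofs.}
In \S\ref{S-alg} a Newton polygon argument turns Hypothesis \ref{HC} into a family of inequalities, one for each scale $\delta$. In \S\ref{S-en} we use them at the frequency $\lambda$, with $\delta\approx\lambda^{-1}\log\lambda$, to get an a priori estimate with a finite loss of derivatives. Solutions are constructed in \S\ref{S-nuij} by Nuij's method, as in \cite{ST1}, \cite{ST2}.

For Theorem \ref{T2} we dilate a thin neighbourhood of an almost characteristic segment. The resulting small parameter $h$ may be barely smaller than $1/\log\lambda$, so errors of size $O(h^\infty)$ would be useless. In \S\ref{S-wkb} we therefore construct asymptotic solutions with error $O(e^{-c/h})$, for roots of any multiplicity. They are applied in \S\ref{S-nec}, and Theorem \ref{T3} is deduced in \S\ref{S-fin}.

\begin{Remark}
Several ingredients are borrowed. Energies built on all the partial products of the factors of $P$ appear in \cite{P1} and in the quasi-symmetrizer of \cite{DAS}. Dyadic energies with a loss that grows linearly in time are used in \cite{CL}. Logarithmic factors are familiar in Levi conditions for infinite degeneracy in time \cite{Y}. The proof of Theorem \ref{T2} follows the general scheme of Lax \cite{La} and of \cite{IP}. Lemma \ref{L-bautin} is Bautin's argument (see \cite{FY}), and the example of \S\ref{S-ex} rests on the periodic potentials of Gasymov \cite{Gas}.
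\end{Remark}

\section{The Levi condition and the frozen symbols}\label{S-alg}

\begin{Notations}
We write $R_m=P$ and $\Pi_0=1$. For $I\subset\{1,\dots,m\}$, $\tau\in\C$ and $\delta>0$, we put
\[
P_I(t,x;\tau,\xi)=\prod_{i\in I}(\tau-\tau_i\xi),\qquad
W_\delta(t,x;\tau)=\prod_{j=1}^m\bigl(|\tau-\tau_j|+\delta\bigr).
\]
A \emph{weight} $\ell(\delta)$ is one of the functions $1$, $\Lambda(\delta)$, or $1+\delta^{-\vartheta}$ with $0<\vartheta<1/m$. In this section $K$ is a fixed compact subset of $\HH$.
\end{Notations}

For polynomials of degree at most $m$, the maximum modulus on a real interval is comparable with that on the disc having this interval as a diameter. We shall also use the following elementary facts.
\begin{enumerate}
\item[(W1)] $W_\delta\ge\delta^m$, and $W_\delta$ changes by a bounded factor when $\tau$ and the roots move by $O(\delta)$.
\item[(W2)] For real $\tau$, the numbers $W_\delta(\tau)$, $|P(\tau+i\delta)|$ and $\max_{[\tau-\delta,\tau+\delta]}|P|$ are comparable.
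\item[(W3)] $\delta^{n-m}W_\delta\ge\max\{\Pi_n,\delta^n\}$. If $\delta$ is the $n$-th largest of the distances $|\tau-\tau_j|$, then $\delta^{n-m}W_\delta\le2^m\Pi_n$.
\end{enumerate}

\begin{Definition}
The operator $L$ satisfies the \emph{Levi condition} $(\mathrm L_\ell)$ on $K$ if
\begin{equation}\label{Levi}
|R_d(t,x;\tau)|\le C\Bigl(\frac{\ell(\delta)}{\delta}\Bigr)^{m-d}W_\delta(t,x;\tau)
\end{equation}
for all $(t,x)\in K$, $\tau\in\R$, $0<\delta\le1$ and $0\le d<m$.
\end{Definition}

In this case \eqref{Levi} holds for complex $\tau$ too, since $W_\delta(z)\le3^mW_\delta(\tau)$ for real $z$ with $|z-\re\tau|\le|\im\tau|$. By Cauchy's inequalities, $\de_\tau^iR_d$ obeys the same bound with an extra factor $\delta^{-i}$.

If $(\mathrm L_\ell)$ fails, there are $d<m$, $p_n\in K$, $c_n\in\R$ and $\delta_n\in\,]0,1]$ with
\begin{equation}\label{fail}
|R_d(p_n;c_n)|\ge n\Bigl(\frac{\ell(\delta_n)}{\delta_n}\Bigr)^{m-d}W_{\delta_n}(p_n;c_n).
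\end{equation}
As $W_\delta\ge\max\{|P|,\delta^m\}$, this forces $c_n$ to be bounded and $\delta_n\to0$.

\begin{Proposition}\label{P-equiv}
For $\ell=1$ and for $\ell=\Lambda$, the following conditions on $K$ are equivalent:
\begin{enumerate}
\item[(a)] $L(t,x;\tau,i\xi)\ne0$ if $\xi\in\R$ and $\re\tau>C\ell\bigl(1/(1+|\xi|)\bigr)$;
\item[(b)] $(\mathrm L_\ell)$;
\item[(c)] $|R_d(t,x;\tau)|\le C\,\Pi_d\,\ell(\Pi_d)^{m-d}$ for $\tau\in\R$ and $1\le d<m$.
\end{enumerate}
For $\ell=1$ they are equivalent to proper hyperbolicity. Moreover, \textup{(b)} implies \textup{(a)} for every weight.
\end{Proposition}

For $\ell=1$ this is a uniform version of classical results \cite{P1}, \cite{Sv}. The proof requires three lemmas, which will be used again later.

\begin{Lemma}\label{L-Pi}
If $(\mathrm L_\ell)$ holds for some weight, then $|\de_\tau^iR_d|\le C\,\Pi_{d-i}\,\ell(\Pi_{d-i})^{m-d}$ on $K\times\R$, for $0\le i\le d<m$.
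\end{Lemma}

\begin{proof}
We may assume $n=d-i\ge1$. Let $\delta$ be the $n$-th largest distance $|\tau-\tau_j|$. If $\delta>1$, then $\Pi_n\ge c(1+|\tau|)^n$ and there is nothing to prove. If $0<\delta\le1$, then $\Pi_n\le C\delta$, and (W3) gives
\[
|\de_\tau^iR_d|\le C\ell(\delta)^{m-d}\delta^{n-m}W_\delta\le C'\ell(\Pi_n)^{m-d}\,\Pi_n .
\]
If $\delta=0$, then $W_\e=O(\e^{m-n+1})$. We apply the first of these inequalities with $\e$ in place of $\delta$, and let $\e\to0$.
\end{proof}

\begin{Lemma}\label{L-polygon}
Let $\alpha^n_{d,k}\ge0$ $(0\le d\le m$, $0\le k\le k_0)$ be bounded sequences with $\alpha^n_{m,m}\ge1$, and put
\[
A^n_d(\delta)=\max_k\alpha^n_{d,k}\delta^k,\qquad
G_n(\delta)=\delta\,\max_{d<m}\bigl(A^n_d(\delta)/A^n_m(\delta)\bigr)^{1/(m-d)} .
\]
Assume that $G_n(\delta_n)/\ell_n\to\infty$, where $0<\delta_n\le1\le\ell_n$. Then, along a subsequence, there are $\e_n\ge\delta_n$ and $\lambda_n$ with
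\begin{equation}\label{scales}
\e_n\to0,\qquad \lambda_n\le C\e_n^{-m},\qquad \e_n\lambda_n/\ell_n\to\infty,
\end{equation}
such that the numbers $\lambda_n^{d-m}\e_n^k\,\alpha^n_{d,k}/A^n_m(\e_n)$ have finite limits $\alpha_{d,k}$ with the following properties. There is exactly one $r$ for which $\alpha_{m,r}\ne0$. The $\alpha_{d,k}$ with $d<m$ are not all zero, and they vanish for $k\ge r-(m-d)$.
\end{Lemma}

\begin{proof}
Since $G_n(1)$ is bounded, for large $n$ there is a first $\delta_n'\in\,]\delta_n,1[$ at which $G_n$ equals $(\ell_nG_n(\delta_n))^{1/2}$. Divide $[\delta_n,\delta_n']$ into a bounded number of intervals on which $A_m^n$ and $G_n$ are multiples of powers of $\delta$. The exponents belong to a fixed finite set. On one of these intervals, $[a_n,b_n]$, we have $G_n(a_n)/G_n(b_n)\to\infty$. Along a subsequence, the exponents of $A_m^n$ and $G_n$ on it are fixed numbers $r$ and $-\theta$. Necessarily $\theta>0$ and $b_n/a_n\to\infty$.

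Take $\e_n=\sqrt{a_nb_n}$ and $\lambda_n=G_n(\e_n)/\e_n$. Then \eqref{scales} holds, the second relation because $A_m^n(\e)\ge\e^m$. For each fixed $\rho>0$, all $d\le m$ and large $n$,
\[
\rho^k\,\frac{\lambda_n^{d-m}\e_n^k\,\alpha^n_{d,k}}{A^n_m(\e_n)}
\le\frac{\lambda_n^{d-m}A^n_d(\rho\e_n)}{A^n_m(\e_n)}\le\rho^{\,r-(1+\theta)(m-d)} .
\]
So the limits exist along a subsequence, and they vanish unless $k=r-(1+\theta)(m-d)$. Finally, by construction, $\max_k\alpha_{m,k}=1$ and $\max_{d<m}\max_k\alpha_{d,k}=1$.
\end{proof}

\begin{Lemma}\label{L-root}
Let $F_m(z)$ be a real polynomial of degree $r\le m$. Let $F_0,\dots,F_{m-1}$ be polynomials, not all zero, such that $F_d$ contains only powers $z^k$ with $k<r-(m-d)$. Then $q(\sigma,\zeta)=\sum_{d=0}^m\zeta^dF_d(\sigma/\zeta)$ has a zero with $\re\sigma>0$ and $\zeta\in i\R\setminus\{0\}$.
\end{Lemma}

\begin{proof}
We may take $F_m$ monic. Then $\zeta^{r-m}q=\sigma^r+\sum_{k=1}^rb_k(\zeta)\sigma^{r-k}$, where $F_d$ contributes to $b_k$ a multiple of $\zeta^{k-(m-d)}$, and does so only if this exponent is positive. In particular $b_1$ is a real multiple of $\zeta$.

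Suppose the assertion false, and let $\zeta=i\xi$ with $\xi\in\R$. The roots $\sigma_j$ have $\re\sigma_j\le0$ and their sum is imaginary, so they are all imaginary. Hence $\sum|\sigma_j|^2=2b_2-b_1^2$. This is a nonnegative polynomial in $\xi$, of degree at most $2$, vanishing at $0$; thus it equals $C\xi^2$. It follows that $b_k=O(|\xi|^k)$ as $\xi\to0$. Therefore $F_d=0$ for all $d<m$, a contradiction.
\end{proof}

\begin{proof}[Proof of Proposition \ref{P-equiv}]
(a)$\Rightarrow$(b). Assume \eqref{fail}. By (W2), Lemma \ref{L-polygon} applies to $\alpha^n_{d,k}=|\de_\tau^kR_d(p_n;c_n)|/k!$ and $\ell_n=\ell(\delta_n)$. Along a subsequence,
\[
L\bigl(p_n;\lambda_n(c_n\zeta+\e_n\sigma),\lambda_n\zeta\bigr)\big/\bigl(\lambda_n^mA_m^n(\e_n)\bigr)
\]
converges to a polynomial $q$ as in Lemma \ref{L-root}. By Hurwitz's theorem, $L(p_n;\tau,i\xi)$ has zeros with $\xi$ real, $|\xi|\le C\lambda_n$ and $\re\tau\ge c\,\e_n\lambda_n$. By \eqref{scales}, we have $\ell(1/(1+|\xi|))\le C\ell(\e_n)\le C\ell_n$ and $\re\tau/\ell_n\to\infty$. So (a) fails.
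\smallskip

(b)$\Rightarrow$(a). Let $L(\tau,i\xi)=0$, with $|\xi|$ large and $\re\tau\ge1$. Put $z=\tau/(i\xi)$ and $\delta=\min\{1,|\im z|\}\ge1/|\xi|$. Then $W_\delta(z)\le2^m|P(z)|$, whence
\[
1\le\sum_{d<m}|\xi|^{d-m}\Bigl|\frac{R_d(z)}{P(z)}\Bigr|\le C\sum_{d<m}\Bigl(\frac{\ell(\delta)}{\delta|\xi|}\Bigr)^{m-d}.
\]
Thus $\min\{|\xi|,\re\tau\}=\delta|\xi|\le C\ell(1/|\xi|)=o(|\xi|)$, which gives (a).
\smallskip

(b)$\Leftrightarrow$(c). One implication is contained in Lemma \ref{L-Pi}. For the other, put $y=\delta^{d-m}W_\delta$. By (W3), $y\ge\Pi_d$ and $y\ge\delta^m$. Hence
\[
\Pi_d\,\ell(\Pi_d)^{m-d}\le Cy\,\ell(y)^{m-d}\le C'y\,\ell(\delta)^{m-d}.
\]
For $d=0$, \eqref{Levi} is automatic.
\smallskip

Now let $\ell=1$, and let $Q_k$ be the reduced polynomials of $Q=\de_\tau^{m-1-d}P$. For real $\tau$,
\[
|Q_k(\tau)|\le|Q(\tau+i\delta)|/\delta\le C\delta^{d-m}W_\delta(\tau).
\]
So proper hyperbolicity implies (b).

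For the converse we use Peyser's inequality \cite{P2}: the $j$-th root of $\de_\tau P$ lies in $[\tau_j,\tau_{j+1}]$, at distance at least $(\tau_{j+1}-\tau_j)/m$ from both ends. Consequently, if $n\ge2$ roots of $\de_\tau P$ lie within $\rho$ of $\tau\in\R$, then $n+1$ roots of $P$ lie within $(2m+1)\rho$ of $\tau$. For $d\le m-2$, the function $\Pi_d$ of $P$ is therefore at most a constant times that of $\de_\tau P$. Iterating, we get $\Pi_d\le C\max_k|Q_k|$. Under (c), then, $|R_d/Q|\le C/\operatorname{dist}(\tau,Q^{-1}(0))$ on $\R$. So $R_d/Q$ has simple poles with bounded residues, and its partial fraction expansion gives the required decomposition.
\end{proof}

The energy estimate will use \eqref{Levi} through the next lemma.

\begin{Lemma}\label{L-dec}
Let $S$ be a polynomial of degree less than $m$, with $|S|\le W_\delta$ on the discs $|\tau-\tau_j|\le\delta$. Then $S=\sum_{|I|<m}c_I\,\delta^{m-|I|}P_I$ with $|c_I|\le C(m)$.
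\end{Lemma}

\begin{proof}
By scaling we may take $\delta=1$. Consider a connected component of the union of the open discs. Let $\Gamma$ be its boundary, and number the roots so that those inside are $\tau_1,\dots,\tau_r$. On $\Gamma$ we have $|S/P|\le2^m$. With $\pi_k(\tau)=(\tau-\tau_1)\cdots(\tau-\tau_k)$,
\[
\frac1{\tau-z}=\sum_{k=1}^r\frac{\pi_{k-1}(z)}{\pi_k(\tau)}+\frac{\pi_r(z)}{\pi_r(\tau)}\,\frac1{\tau-z}.
\]
Hence, for large $\tau$, the sum of the principal parts of $S/P$ inside $\Gamma$ is
\[
\frac1{2\pi i}\int_\Gamma\frac{S(z)}{P(z)}\frac{dz}{\tau-z}
=\sum_{k=1}^r\frac1{\pi_k(\tau)}\,\frac1{2\pi i}\int_\Gamma\frac{S(z)}{P(z)}\,\pi_{k-1}(z)\,dz .
\]
The last integrals are bounded by $C(m)$. It remains to sum over the components and multiply by $P$.
\end{proof}

\section{The energy estimate}\label{S-en}

\begin{Proposition}\label{P-energy}
Let the inequality of Hypothesis \ref{HB} and the condition $(\mathrm L_\Lambda)$ hold on $K=[0,T]\times[-\rho-2,\rho+2]$. Then there is $\mu$ such that, for $s\ge m$, $0\le t\le T$, and all $u\in\Ci([0,T]\times\R)$ vanishing for $|x|\ge\rho$,
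\[
\sum_{k<m}\|\de_t^ku(t)\|_{H^{s-k}}\le C_s\Bigl\{\sum_{k<m}\|\de_t^ku(0)\|_{H^{s+\mu}}+\int_0^t\|Lu(t')\|_{H^{s+\mu}}\,dt'\Bigr\}.
\]
The numbers $\mu$ and $C_s$ depend on $L$ only through the constants in the two assumptions and bounds for the coefficients and their derivatives near $K$.
\end{Proposition}

In all the coefficients we replace $x$ by $\chi(x)$. Here $\chi$ is smooth with bounded derivatives, $|\chi|\le\rho+2$, and $\chi(x)=x$ for $|x|\le\rho+1$. This does not alter $Lu$. On the whole strip $[0,T]\times\R$ the coefficients now have bounded derivatives, the roots are Lipschitz, and $(\mathrm L_\Lambda)$ holds. Hypothesis \ref{HB} remains available for $|x|\le\rho+1$.

\begin{Notations}
The $L^2(\R_x)$ norm at a fixed time is denoted by $\|\cdot\|$, and $D=-i\de_x$. A symbol acts with its coefficients to the left of the derivatives; thus $P_Iv=P_I(t,x;\de_t,\de_x)v$. For $\nu\ge0$ we put
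\[
\lambda=2^\nu,\qquad\gamma=\nu+1,\qquad\delta=\gamma/\lambda,\qquad
E_\nu(v)=\sum_{|I|<m}\gamma^{m-1-|I|}\,\|P_Iv\| .
\]
Note that $\delta\le1$ and $\Lambda(\delta)\le2\gamma$. The functions $v$ below are smooth in $t$ with values in $\mathscr S(\R)$, and their spectrum is taken with respect to $x$.
\end{Notations}

\begin{Lemma}\label{L-mult}
If $v$ has spectrum in $|\xi|\le4\lambda$ and $\phi\in\Ci_0(\R)$, then
\[
E_\nu\bigl(\phi(D/\lambda)v\bigr)\le C_\phi E_\nu(v).
\]
\end{Lemma}

\begin{proof}
It suffices to show that $\|P_I\phi(D/\lambda)v\|\le C_\phi\sum_{J\subset I}\|P_Jv\|$. We have
\[
P_I(t,x;\tau,\xi)=\sum_{J\subset I}\Bigl(\prod_{i\in I\setminus J}\bigl(\tau_i(t,y)-\tau_i(t,x)\bigr)\Bigr)\,\xi^{|I\setminus J|}P_J(t,y;\tau,\xi).
\]
The product is $O(|x-y|^{|I\setminus J|})$, and the kernel of $\phi(D/\lambda)$ is $\lambda\check\phi(\lambda(x-y))$. So Young's inequality gives
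\[
\|P_I\phi(D/\lambda)v\|\le C_\phi\sum_{J\subset I}\|P_J(D/\lambda)^{|I\setminus J|}v\| .
\]
By the assumption on the spectrum, $(D/\lambda)^kv=\phi_k(D/\lambda)v$ with fixed $\phi_k\in\Ci_0$. The terms with $J\ne I$ are thus covered by induction on $|I|$.
\end{proof}

\begin{Lemma}\label{L-lot}
If $v$ has spectrum in $\lambda/2\le|\xi|\le2\lambda$, then
\[
\|(\de_x^kR_d)v\|\le C_k\,\lambda^k\gamma^{1-k}E_\nu(v),\qquad 0\le d\le m,\quad k\ge0,\quad (d,k)\ne(m,0).
\]
\end{Lemma}

\begin{proof}
Fix $(t,x)$ and a complex $\tau$ within $\delta$ of a root. Put $g(y)=R_d(t,x+\delta y;\tau)$ for $|y|\le1$, and $A=\lambda^{m-d}W_\delta(t,x;\tau)\ge\delta^m$. By $(\mathrm L_\Lambda)$ and (W1), $|g|\le CA$; for $d=m$ only (W1) is needed. For $k\ge m$ we have $|g^{(k)}|\le C_k\delta^k\le C_kA$. By interpolation, $|g^{(k)}(0)|\le C_kA$ for every $k$.

The degree of $\de_x^kR_d$ in $\tau$ is less than $m$. Hence Lemma \ref{L-dec} and homogeneity give
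\[
\de_x^kR_d(t,x;\tau,\xi)=\delta^{-k}\sum_{|I|<m}c_I(t,x)\,\gamma^{m-|I|}(\xi/\lambda)^{d-|I|}P_I(t,x;\tau,\xi),\qquad|c_I|\le C_k .
\]
Therefore $|(\de_x^kR_d)v|\le C_k\delta^{-k}\sum_I\gamma^{m-|I|}\,|P_I(D/\lambda)^{d-|I|}v|$ at each point. The spectrum of $v$ avoids the origin, so Lemma \ref{L-mult} applies to the negative powers as well.
\end{proof}

\begin{proof}[Proof of Proposition \ref{P-energy}]
Let $u=\sum_{\nu\ge0}u_\nu$ be a Littlewood--Paley decomposition in $x$. Thus $u_0$ has spectrum in $|\xi|\le2$, and $u_\nu=\psi(D/2^\nu)u$ for $\nu\ge1$, with $\psi$ supported in $1/2\le|\xi|\le2$. Decompose $f=Lu$ in the same way, and put
\[
e_\nu(t)=E_\nu(u_\nu),\qquad U(t)=\sum_{k<m}\|\de_t^ku\|_{H^{m-k}} .
\]
For $k<m$, the monomial $\tau^k$ is a combination with bounded coefficients of the $P_I(\tau)$, $|I|\le k$. By Lemma \ref{L-mult}, $\|\de_t^ku_\nu\|\le C\lambda^ke_\nu$, and so
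\begin{equation}\label{coer}
\sum_{k<m}\|\de_t^ku\|_{H^{s-k}}\le C_s\sum_\nu2^{s\nu}e_\nu .
\end{equation}

Let $\nu\ge1$. In the convolution defining $f_\nu$, expand the coefficients of $L$ by Taylor's formula at $x$. This gives
\[
\Bigl\|f_\nu-\sum_{k<N}\frac{\lambda^{-k}}{k!}\,(D_x^kL)\,\psi^{(k)}(D/\lambda)u\Bigr\|\le C_N\lambda^{-N}U .
\]
In $\psi^{(k)}(D/\lambda)u$ we may replace $u$ by $u_{\nu-1}+u_\nu+u_{\nu+1}$. Lemmas \ref{L-mult} and \ref{L-lot} then yield
\begin{equation}\label{Pu}
\|Pu_\nu\|\le\|f_\nu\|+C\gamma e_\nu+C_N\bigl(e_{\nu-1}+e_\nu+e_{\nu+1}+\lambda^{-N}U\bigr),
\end{equation}
where $C$ does not depend on $N$.

Given $I$ with $|I|<m$, choose $j\notin I$. Almost everywhere,
\begin{equation}\label{transport}
X_j(P_Iu_\nu)=P_{I\cup\{j\}}u_\nu-\sum_{i\in I}(X_j\tau_i)\,P_{I\setminus\{i\}}\de_xu_\nu .
\end{equation}
Since $X_j\tau_i=\kappa_i+(\tau_i-\tau_j)\de_x\tau_i$, Hypothesis \ref{HB} gives
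\[
|X_j\tau_i|\le C\gamma\,(|\tau_i-\tau_j|+\delta)\qquad\text{for }|x|\le\rho+1 .
\]
Moreover,
\[
(\tau_i-\tau_j)P_{I\setminus\{i\}}\de_xu_\nu=P_{(I\setminus\{i\})\cup\{j\}}u_\nu-P_Iu_\nu,\qquad
\delta\,\de_x=\gamma\,\de_x/\lambda .
\]
By Lemma \ref{L-mult}, the sum in \eqref{transport}, multiplied by $\gamma^{m-1-|I|}$, therefore has norm at most $C\gamma e_\nu$ on $|x|\le\rho+1$. On $|x|\ge\rho+1$ its norm is at most $C_N\lambda^{-N}U$, because $u$ vanishes for $|x|\ge\rho$ and $\check\psi\in\mathscr S$. The term $\gamma^{m-1-|I|}\|P_{I\cup\{j\}}u_\nu\|$ is at most $\gamma e_\nu$ if $|I|<m-1$, and is estimated by \eqref{Pu} if $|I|=m-1$.

As $\tau_j$ is real and Lipschitz, the function $w=P_Iu_\nu$ satisfies $\frac d{dt}\|w\|\le C\|w\|+\|X_jw\|$ for a.e.\ $t$. Summing over $I$, we obtain
\begin{equation}\label{diffineq}
e_\nu'\le\beta(\nu+1)e_\nu+C_N\bigl(e_{\nu-1}+e_\nu+e_{\nu+1}+2^{-N\nu}U\bigr)+C\|f_\nu\|,
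\end{equation}
with $\beta$ independent of $N$. For $\nu=0$, the equation gives directly $e_0'\le C(U+\|f\|)$.

Now define
\[
\mathscr E(t)=\sum_{\nu\ge0}2^{s\nu}e^{\beta(\nu+1)(T-t)}e_\nu(t),
\]
which is finite since $u$ is smooth with compact support. Take $\mu=2\beta T+m$ and $N>s+\mu$. Consecutive factors in this sum have bounded ratios, and $U\le C\mathscr E$ by \eqref{coer}. So \eqref{diffineq} gives
\[
\mathscr E(t)\le\mathscr E(0)+C_s\int_0^t\bigl(\mathscr E+\|f\|_{H^{s+\mu}}\bigr)\,dt' .
\]
Finally, $e_\nu\le C\lambda^{m-1}\sum_{k<m}\|\de_t^ku_\nu\|$, so that $\mathscr E(0)\le C_s\sum_{k<m}\|\de_t^ku(0)\|_{H^{s+\mu}}$. Gr\"onwall's lemma and \eqref{coer} complete the proof.
\end{proof}

\section{Strictly hyperbolic approximation}\label{S-nuij}

Let $0<\e\le1$. We use the following results of Nuij \cite{Nu} and Wakabayashi \cite{W2}. The map $1+\e\de_\tau$ takes a monic polynomial of degree $m$ with real roots to another one, and moves each ordered root by at most $m\e$. Any two roots of
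\[
P_\e(t,x;\tau)=(1+\e\de_\tau)^{m-1}P(t,x;\tau)
\]
differ by at least $c\e$, where $c=c(m)>0$. Let $L_\e$ be the strictly hyperbolic operator with principal symbol $P_\e$ and the same lower order terms as $L$.

\begin{Lemma}\label{L-nuij}
If $L$ satisfies Hypothesis \ref{HB} and $(\mathrm L_\Lambda)$ on compact sets, then so does $L_\e$, with constants independent of $\e$.
\end{Lemma}

\begin{proof}
Let $W^\e_\delta$ be formed with the roots of $P_\e$. For $\delta\ge\e$ it is comparable with $W_\delta$. For $\delta<\e$ we have $W_\e\le CW_\e^\e\le C'(\e/\delta)W^\e_\delta$, since at most one root of $P_\e$ is at distance less than $c\e/2$ from $\tau$. In this case \eqref{Levi} for $L$ at the scale $\e$ implies \eqref{Levi} for $L_\e$ at the scale $\delta$.

As for Hypothesis \ref{HB}, by the separation of the roots it is enough to show that the property
\[
|\kappa_j|\le C\,\omega(|\tau_j-\tau_k|+\e)\quad\text{a.e.},\qquad j\ne k,
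\]
is preserved, with a new constant, by one application of $1+\e\de_\tau$. Let $\tau_j$ denote the old roots, and let $\sigma,\sigma'$ be two of the new ones. Put $g=|\sigma-\sigma'|+m\e$. We must prove that $|(\de_t-\sigma\de_x)\sigma|\le C\omega(g)$ a.e.

Two of the $\tau_j$ lie within $g$ of $\sigma$. Hence, for every $j$,
\[
|(\de_t-\sigma\de_x)\tau_j|\le C\,\omega(|\sigma-\tau_j|+g)\le C\bigl(1+|\sigma-\tau_j|/g\bigr)\,\omega(g).
\]
On the set where $\sigma=\tau_j$, these two Lipschitz functions have the same gradient a.e., and the claim follows. Where $\sigma$ differs from all the $\tau_j$, we differentiate the relation $\sum_j(\sigma-\tau_j)^{-1}=-1/\e$ and find
\[
\nabla\sigma=\sum_jw_j\nabla\tau_j,\qquad
w_j=\frac{(\sigma-\tau_j)^{-2}}{\sum_k(\sigma-\tau_k)^{-2}}\le\min\Bigl\{1,\frac{g^2}{(\sigma-\tau_j)^2}\Bigr\}.
\]
The claim follows again.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T1}]
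By Proposition \ref{P-equiv}, $(\mathrm L_\Lambda)$ holds on compact sets. Call a triangle $\Delta=\{0\le t\le t_0,\ |x-x_0|\le c(t_0-t)\}$ \emph{admissible} if $|\tau_j|<c$ on $\Delta$ for all $j$.

Suppose first that the data $f,\varphi_j$ have compact support in $x$, with $f$ smooth on the closed strip $[0,T]\times\R$. By the strictly hyperbolic theory, the Problem for $L_\e$ has a smooth solution $u_\e$, supported in a compact set independent of $\e$. If the data vanish on an admissible triangle, then so does $u_\e$ for small $\e$. By Lemma \ref{L-nuij}, Proposition \ref{P-energy} and the equation, all the derivatives of $u_\e$ are bounded uniformly in $\e$. A subsequence converges to a solution of \eqref{CP} with the same two support properties. By Proposition \ref{P-energy}, it is the only solution with compact support.

Next, let $u$ be smooth near an admissible triangle $\Delta$, with data vanishing on $\Delta$. After a cut-off away from $\Delta$, it is the solution just constructed for its own data. Hence $u=0$ on $\Delta$.

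By Hypothesis \ref{HA}, each point of $[0,T[\,\times\R$ has a neighbourhood in $\HH$ which is an admissible triangle contained in this strip. This proves uniqueness. For general data, we cut off in $x$ and solve on $[0,T']\times\R$, with $T'<T$. As the cut-off recedes and $T'\to T$, the solutions become stationary on each such triangle, and they define the required solution.
\end{proof}

\begin{Remark}\label{R-local}
Let $P$ be independent of $t$, and drop the boundedness of the roots. Replace $x$ by $\chi(x)$ in the coefficients, where $\chi$ is a diffeomorphism of $\R$ onto a bounded interval, equal to the identity on a large interval. This restores Hypothesis \ref{HA} and preserves Hypotheses \ref{HB} and \ref{HC}. Thus existence and uniqueness hold in every admissible triangle, which gives the local well-posedness considered in \cite{ST2}.
\end{Remark}

\section{Asymptotic solutions}\label{S-wkb}

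In this section the variables are $w=(s,y)$, and $s$ plays the role of time.

\begin{Proposition}\label{P-wkb}
Let $0<h_n\to0$ and $Q_n=\sum_{|\alpha|\le m}q_{n,\alpha}(w)(h_n\de)^\alpha$. Assume that the coefficients are holomorphic and converge uniformly in a complex neighbourhood $\Omega$ of $w_0\in\R^2$. Let $q(w;\sigma,\zeta)=\lim_n\sum_\alpha q_{n,\alpha}(w)\sigma^{\alpha_1}\zeta^{\alpha_2}$. Suppose that, for some $\zeta_0\in i\R$, the polynomial $q(w_0;\cdot,\zeta_0)$ is not identically zero and has a root with positive real part.

Then there are $s_1\in\R$, $c>0$ and, for large $n$, functions $u_n\in\Ci_0(\Omega\cap\R^2)$ such that, on the half-plane $s\le s_1$,
\[
\sup|u_n|=1,\qquad|\de^\alpha u_n|\le C_\alpha h_n^{-3|\alpha|},\qquad|\de^\alpha Q_nu_n|\le C_\alpha e^{-c/h_n}\qquad\text{for all }\alpha .
\]
\end{Proposition}

\begin{proof}
We write $h$ for $h_n$.
\smallskip

\emph{The phase.} Consider the roots with positive real part of $q(w;\cdot,\zeta)$, for $(w,\zeta)$ in a small open neighbourhood of $(w_0,\zeta_0)$ in $\R^2\times i\R$. Choose one of least multiplicity $r\ge1$, say $\sigma_1$ at $(w_1,\zeta_1)$. After a translation, $w_1=0$; we shall take $s_1=0$.

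By minimality, this root does not split for nearby $(w,\zeta)\in\R^2\times i\R$. The Weierstrass preparation theorem and analytic continuation give
\[
q=q_0(w;\sigma,\zeta)\,\bigl(\sigma-H(w,\zeta)\bigr)^r
\]
near $(0,\sigma_1,\zeta_1)$, with $H,q_0$ holomorphic and $q_0\ne0$. Let $\Phi$ be the holomorphic solution of
\[
\de_s\Phi=H(w,\de_y\Phi),\qquad\Phi(0,y)=\zeta_1y-y^2 .
\]
Since $\re\sigma_1>0$, for small real $w$ with $s\le0$ we have
\begin{equation}\label{phase}
\re\Phi\le-c\,(|s|+y^2).
\end{equation}
The coefficient of $(h\de)^\alpha$ in $e^{-\Phi/h}Q_ne^{\Phi/h}$ tends to $\de_{\sigma,\zeta}^\alpha q(w;\nabla\Phi)/\alpha!$. This limit is zero for $|\alpha|<r$, and does not vanish for $\alpha=(r,0)$. Dividing by the coefficient of $(h\de_s)^r$, we get an operator
\[
(h\de_s)^r+B,\qquad B=\sum_{|\alpha|\le m,\ \alpha\ne(r,0)}b_\alpha(w)(h\de)^\alpha .
\]
On a fixed small polydisc of radius $2\rho$, the $b_\alpha$ are holomorphic and bounded uniformly in $n$, and those with $|\alpha|<r$ tend uniformly to $0$.
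\smallskip

\emph{The amplitude.} Let $M\ge1$ and $0<\theta<\theta_0\le1/3$ be parameters. Put
\[
J=\lfloor\theta_0\rho/h\rfloor,\qquad g_k=\prod_{i=1}^k\Bigl(\theta+\frac{ih}\rho\Bigr),\qquad[a]_\beta=(h\de)^\beta a(0).
\]
On the polynomials of degree at most $J+r$ we use the norm
\[
\|a\|_*=\max_\beta\,|[a]_\beta|\big/\bigl(M^{\beta_1}g_{|\beta|}\bigr).
\]
Leibniz's formula and Cauchy's inequalities give, for $|\beta|=k$,
\begin{align*}
\bigl|[b_\alpha(h\de)^\alpha a]_\beta\bigr|
&\le\sup|b_\alpha|\,\|a\|_*\,M^{\alpha_1+\beta_1}\sum_{i=0}^k\frac{k!}{(k-i)!}\Bigl(\frac h{2\rho}\Bigr)^ig_{k+|\alpha|-i}\\
&\le2\sup|b_\alpha|\,\|a\|_*\,M^{\alpha_1+\beta_1}\,g_{k+|\alpha|} .
\end{align*}
In the last step we used $g_{k+|\alpha|}/g_{k+|\alpha|-i}\ge(h/\rho)^i\,k!/(k-i)!$.

Define a linear map $\mathcal K$ of this space by $[\mathcal Ka]_{\beta+(r,0)}=-[Ba]_\beta$ for $|\beta|\le J$, the other Taylor coefficients of $\mathcal Ka$ being zero. For large $n$, the factors $\theta+ih/\rho$ with $i\le J+m$ lie in $[\theta,3\theta_0]$. Separating the terms with $|\alpha|=r$ (for which $\alpha_1<r$), $|\alpha|>r$ and $|\alpha|<r$, we obtain
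\[
\|\mathcal K\|\le C\Bigl(\frac1M+M^m\theta_0+\theta^{-m}\max_{|\alpha|<r}\sup|b_\alpha|\Bigr).
\]
Fix $M$ large, and then $\theta_0$ small. For each fixed $\theta$ we then have $\|\mathcal K\|\le1/2$ when $n$ is large. The solution of $a=1+\mathcal Ka$ satisfies $a(0)=1$ and $\|a\|_*\le2$, and all the derivatives of $(h\de_s)^ra+Ba$ up to order $J$ vanish at $0$.

On the polydisc of radius $\rho_1=\rho/(4M)$,
\begin{equation}\label{amp}
|a|\le2\sum_k\frac{g_k\,(M|s|+|y|)^k}{h^k\,k!}=2\Bigl(1-\frac{M|s|+|y|}\rho\Bigr)^{-1-\theta\rho/h}\le4\cdot2^{\theta\rho/h}.
\end{equation}
Thus $(h\de_s)^ra+Ba=O(2^{\theta\rho/h})$ on the polydisc of radius $\rho_1/2$. By Schwarz's lemma, it is $O(2^{(\theta-\theta_0)\rho/h})$ on that of radius $\rho_1/4$.
\smallskip

\emph{The cut-off.} Let $v=e^{\Phi/h}a$ and $\mathcal R=[-\rho_1/8,0]\times[-\rho_1/8,\rho_1/8]$. Take $\chi\in\Ci_0$ supported in $|s|,|y|<\rho_1/8$, with $0\le\chi\le1$ and $\chi=1$ near $0$. Neither $\mathcal R$ nor $\chi$ depends on $\theta$. By \eqref{phase} and \eqref{amp}, we can fix $\theta$ so small that $v$ and its derivatives are $O(e^{-c/h})$ on the part of $\mathcal R$ where $\chi\ne1$. Then $Q_n(\chi v)$ and its derivatives are $O(e^{-c/h})$ for $s\le0$, with some $c>0$. Since $v(0)=1$, for large $n$ we have
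\[
S:=\sup_{s\le0}|\chi v|=\sup_{\mathcal R}|v|\ge1 .
\]
Each point of $\mathcal R$ lies in a square of side $h$ contained in $\mathcal R$. On this square $|e^{\Phi/h}|$ varies by a bounded factor. Moreover, $a$ has degree $O(1/h)$, so Markov's inequality gives $\sup|\de^\alpha a|\le C_\alpha h^{-3|\alpha|}\sup|a|$ there. Hence $|\de^\alpha v|\le C_\alpha h^{-3|\alpha|}S$ on $\mathcal R$, and $u_n=\chi v/S$ has the required properties.
\end{proof}

\section{Necessity of the Levi condition}\label{S-nec}

We begin with the usual consequence of well-posedness, and with the compactness property for which tameness is needed.

\begin{Lemma}\label{L-closed}
Let \eqref{CP} be well-posed and let $K_0\subset\HH$ be compact. There are $C$ and $k$ such that, for all $t_1>0$ and all $u\in\Ci_0(\R^2)$ supported in $K_0$,
\[
\sup_{t\le t_1}|u|\le C\sum_{|\alpha|\le k}\,\sup_{t\le t_1}|\de^\alpha Lu| .
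\]
\end{Lemma}

\begin{proof}
Let $K_0\subset[0,T[\,\times\R$; we may assume $t_1<T$. By the open mapping theorem, the solution of $Lv=f$ with zero initial data satisfies $\sup_{K_0}|v|\le C\|f\|_{\mathscr C^k}$ for some $k$. Take for $f$ the Seeley extension \cite{Se} of $Lu|_{t\le t_1}$ across $t=t_1$. It is smooth, and its $\mathscr C^k$ norm is at most a fixed multiple of that of $Lu|_{t\le t_1}$. By uniqueness in the strip $[0,t_1[\,\times\R$, we have $v=u$ there.
\end{proof}

\begin{Lemma}\label{L-bautin}
Let $\phi_i(s,g)$ be finitely many functions holomorphic near $[0,1]\times\{g_*\}\subset\C\times\C^\nu$, and let $g_n\to g_*$. Let $f_n$ be a linear combination of the $\phi_i(\cdot,g_n)$. If the sequence $f_n$ is uniformly bounded on $[0,1]$, then a subsequence converges uniformly in a complex neighbourhood of $[0,1]$.
\end{Lemma}

\begin{proof}
Normalize the coefficients of the combinations, pass to a subsequence, and include them among the parameters $g$. We are reduced to $f_n=C_n\phi(\cdot,g_n)$, with a single function $\phi$, holomorphic and bounded on $\Omega\times V$. Here $\Omega$ is a bounded convex neighbourhood of $[0,1]$ and $V$ is a neighbourhood of $g_*$. Let $z(s)$ map $\Omega$ conformally onto the unit disc, and write $\phi=\sum_ka_k(g)z^k$. The $a_k$ are uniformly bounded on $V$.

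The ring of holomorphic germs at $g_*$ is Noetherian, so the ideal of the $a_k$ is generated by some $a_0,\dots,a_{k_0}$. We use Cartan's division theorem with bounds \cite[Ch.~II, \S D]{GR}. It gives a neighbourhood $V'$ of $g_*$ on which every bounded holomorphic function $a$ on $V$, with germ in this ideal, is a combination of the generators with coefficients bounded by $C\sup_V|a|$. Hence $|a_k|\le C\max_{i\le k_0}|a_i|$ on $V'$, for all $k$.

Let $m_n$ be the largest modulus of the first $k_0+1$ coefficients of $f_n$ as a series in $z$. Then all its coefficients are at most $Cm_n$. If $m_n$ were unbounded, a subsequence of $f_n/m_n$ would converge in $\Omega$ to a nonzero holomorphic function vanishing on $[0,1]$. So $m_n$ is bounded, and Montel's theorem applies.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T2}]
By Proposition \ref{P-equiv}, it suffices to prove $(\mathrm L_\ell)$ on each rectangle $K=[0,T]\times[-\rho,\rho]$. In case (i) we take $\ell=1+\delta^{-\vartheta}$, with $0<\vartheta<1/m$, and put $\eta=\vartheta/2$. In case (ii) we take $\ell=\Lambda$, and $\eta$ is the exponent in \eqref{Bplus} for $K$. Arguing by contradiction, we assume \eqref{fail}.
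\smallskip

\emph{Step 1: two roots near $c_n$.} Let $\delta_n'$ be the second smallest of the distances $|c_n-\tau_j(p_n)|$. If $\delta_n\le\delta\le\delta_n'$, then $W_\delta\le2^m(\delta/\delta_n)W_{\delta_n}$ at $(p_n;c_n)$. So, when $\delta_n<\delta_n'$, we can replace $\delta_n$ by $\min\{1,\delta_n'\}$ in \eqref{fail} at the cost of a factor $2^m$. The new $\delta_n$ must still tend to $0$. Passing to a subsequence, we may therefore assume that two roots $\tau_a(p_n)$, $\tau_b(p_n)$, with $a\ne b$, lie within $\delta_n$ of $c_n$. In case (ii), \eqref{Bplus} then gives
\begin{equation}\label{slow}
|c_n|\le C\delta_n^\eta .
\end{equation}

\emph{Step 2: the segment.} Put $(t_n,T_n)=(0,T)$ in case (ii). In case (i), let $t_n$ be the time coordinate of $p_n$, and $T_n=\delta_n^\eta$. Define
\[
\Theta_n(s,y)=\bigl(t_n+T_ns,\ x_n+T_n(y-c_ns)\bigr),\qquad0\le s\le1,\quad|y|\le1,
\]
where $x_n$ is chosen so that the segment $y=0$ passes through $p_n$. The images lie in a fixed compact set $K_0\subset\HH$. We claim that
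\begin{equation}\label{tube}
W_{\delta_n}\bigl(\Theta_n(s,y);c_n+z\bigr)\le CW_{\delta_n}(p_n;c_n),\qquad0\le s\le1,\quad|y|,|z|\le\delta_n .
\end{equation}
Indeed, let $f_j=|\tau_j-c_n|+|\tau_a-c_n|+|\tau_b-c_n|+\delta_n$. Each $\tau_j$ is within $f_j$ of another root, and
\[
(\de_t-c_n\de_x)\tau_j=\kappa_j+(\tau_j-c_n)\de_x\tau_j .
\]
Hence $|(\de_t-c_n\de_x)\log f_j|$ is a.e.\ at most $C\Lambda(\delta_n)$ in case (i), and at most $C$ in case (ii). In both cases $f_j$ varies by a bounded factor along almost every segment $y=\text{const}$, and by continuity along all of them. Since $f_j(p_n)\le3(|\tau_j(p_n)-c_n|+\delta_n)$, \eqref{tube} follows from (W1).
\smallskip

\emph{Step 3: Taylor expansion.} Let $k$ be given by Lemma \ref{L-closed}, and fix $N$ with
\begin{equation}\label{N}
\eta(N-k)>3m(m+k).
\end{equation}
Let $L^n=\sum_{d\le m}R_d^n$ be obtained from $L$ by replacing each coefficient by its Taylor polynomial of degree $N$. In case (i) the expansion is in $(t,x)$, at $(t_n,x_n)$. In case (ii) it is in $x$ alone, at $x_n$. Let $\delta_n\le\e\le1$. By the choice of $T_n$ in case (i), and by \eqref{slow} in case (ii), the coefficients of $L-L^n$ and their derivatives up to order $k$ are
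\begin{equation}\label{error}
O\bigl(\e^{\eta(N-k)}\bigr)\qquad\text{on }\ \Theta_n\bigl([0,1]\times[-\e,\e]\bigr).
\end{equation}

The functions
\[
F_d^n(s;y,z)=R_d^n\bigl(\Theta_n(s,y);c_n+z\bigr)
\]
are polynomials in $(y,z)$ of degree at most $N+m$, with coefficients depending on $s$. Let $\alpha^n_{d,j}$ be the largest supremum norm on $[0,1]$ among the coefficients of the monomials of degree $j$. These numbers are bounded, and $\alpha^n_{m,m}\ge1$. In the notation of Lemma \ref{L-polygon}, $A_d^n(\delta)$ is comparable with the supremum of $|F_d^n|$ for $0\le s\le1$ and $y,z\in[-\delta,\delta]$. The error \eqref{error} is $o(\e^m)$, while $W_\e\ge\e^m$. So \eqref{fail} and \eqref{tube} give $G_n(\delta_n)/\ell(\delta_n)\to\infty$. Let $\e_n$, $\lambda_n$ and $r$ be given by that lemma, with $\ell_n=\ell(\delta_n)$.
\smallskip

\emph{Step 4: the limit symbol.} The coefficients of the polynomials
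\[
\lambda_n^{d-m}F_d^n(s;\e_ny,\e_nz)\big/A_m^n(\e_n)
\]
are uniformly bounded on $[0,1]$. In case (i) they are polynomials in $s$ of degree at most $N$. In case (ii), write the coefficients of $L$ as $F(t,g(x))$ with a common map $g$. They are then linear combinations of the functions $s^i(\de_g^\beta F)(Ts,g(x_n))$ with $i,|\beta|\le N$, and we may assume that $x_n$ converges, so Lemma \ref{L-bautin} applies. In both cases a subsequence converges, uniformly for $s$ in a complex neighbourhood of $[0,1]$. Call the limits $F_d(s;y,z)$.

By Lemma \ref{L-polygon}, $F_m$ is nonzero and homogeneous of degree $r$ in $(y,z)$; it is real for real arguments. The $F_d$ with $d<m$ are not all zero, and contain only monomials of degree less than $r-(m-d)$.

Apply (W1) and (W2) at the scale $\e_n$, and pass to the limit using \eqref{error} and $A_m^n(\e_n)\ge\e_n^m$. This gives
\[
|F_m(s;y,z)|\le C\max_{|z'|\le1}|F_m(s;0,z')|,\qquad s\in[0,1],\quad y,z\in[-1,1].
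\]
Hence the coefficient of $z^r$ in $F_m$ is not identically zero. By analyticity, there is $w_0=(s_0,y_0)\in\,]0,1[\,\times\,]{-1},1[$ at which the polynomials $F_d(s_0;y_0,\cdot)$ satisfy the assumptions of Lemma \ref{L-root}.
\smallskip

\emph{Step 5: conclusion.} Use the coordinates $(t,x)=\Theta_n(s,\e_ny)$, and put $h_n=(T_n\e_n\lambda_n)^{-1}$. Then
\[
\de_x=\lambda_n\,h_n\de_y,\qquad\de_t=\lambda_n\,(c_nh_n\de_y+\e_nh_n\de_s).
\]
In both cases $T_n\ell(\delta_n)\ge c\log(1/\delta_n)\ge c\log(1/\e_n)$. By \eqref{scales}, therefore,
\begin{equation}\label{hlog}
h_n\log(1/\e_n)\to0,\qquad1/h_n\le C\lambda_n\le C'\e_n^{-m}.
\end{equation}
The operators $Q_n=L^n/(\lambda_n^mA_m^n(\e_n))$ have the limit symbol $\sum_d\zeta^dF_d(s;y,\sigma/\zeta)$. By Lemma \ref{L-root}, they satisfy the assumptions of Proposition \ref{P-wkb} near $w_0$.

Return to the variables $(t,x)$. We obtain functions $u_n$ supported in $\Theta_n([0,1]\times[-\e_n,\e_n])$. On the half-plane $t\le t_n+T_ns_1$ they satisfy $\sup|u_n|=1$ and $|\de^\alpha u_n|\le C_\alpha\lambda_n^{3|\alpha|}$. On the same half-plane, by \eqref{error},
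\[
\sum_{|\alpha|\le k}|\de^\alpha Lu_n|\le C\lambda_n^{m+k}e^{-c/h_n}+C\e_n^{\eta(N-k)}\lambda_n^{3(m+k)} .
\]
By \eqref{N} and \eqref{hlog}, the right-hand side tends to $0$. This contradicts Lemma \ref{L-closed}.
\end{proof}

\section{The case of finite type}\label{S-fin}

Suppose that the roots can be labelled as smooth functions. Hypothesis \ref{HB} does not depend on the labelling, because two Lipschitz functions have the same gradient a.e.\ on the set where they agree. The product of $X_1,\dots,X_m$, taken in any order, has principal symbol $P$. Its Cauchy Problem is well-posed, since it reduces to $m$ transport equations. The next result thus shows that Hypothesis \ref{HB} holds as soon as every well-posed operator with principal symbol $P$ satisfies Hypothesis \ref{HC}.

\begin{Proposition}\label{P-opt}
Let the roots be smooth, and let $\ell=1$ or $\ell=\Lambda$. If all the $m!$ products of $X_1,\dots,X_m$ satisfy $(\mathrm L_\ell)$ on $K$, then
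\[
|\kappa_i|\le C\,|\tau_i-\tau_j|\;\ell(|\tau_i-\tau_j|)\quad\text{on }K,\qquad i\ne j .
\]
\end{Proposition}

\begin{proof}
Let $P_{jk}$ be $P$ deprived of its $j$-th and $k$-th factors. For any of the products,
\[
R_{m-1}(\tau)=-\sum_{j\prec k}(X_j\tau_k)\,P_{jk}(\tau),
\]
where $j\prec k$ means that $X_j$ stands to the left of $X_k$. Compare two products that differ by the exchange of adjacent factors $X_j$, $X_k$. We get
\[
|X_j\tau_k-X_k\tau_j|\,|P_{jk}|\le C\ell(\delta)\,W_\delta/\delta .
\]
Evaluate this at $\tau=\tau_j+\sqrt{-1}\,\delta$, and recall that $X_j\tau_k=\kappa_k+O(|\tau_j-\tau_k|)$. It follows that $|\kappa_j-\kappa_k|\le C\ell(\delta)(\delta+|\tau_j-\tau_k|)$ for $0<\delta\le1$.

Fix $i$, and put $\rho_j=|\tau_j-\tau_i|$ and $\mathcal I=[\tau_i-\delta,\tau_i+\delta]$. Then
\[
|X_j\tau_k-\kappa_i|\le C\ell(\delta)(\delta+\rho_j+\rho_k),\qquad
\max_{\mathcal I}|P_{jk}|\le\frac{W_\delta(\tau_i)}{(\delta+\rho_j)(\delta+\rho_k)} .
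\]
So replacing each $X_j\tau_k$ by $\kappa_i$ changes $R_{m-1}$ on $\mathcal I$ by at most $C\ell(\delta)W_\delta(\tau_i)/\delta$. Since $\sum_{j\prec k}P_{jk}=\frac12\de_\tau^2P$, we obtain
\[
|\kappa_i|\,\max_{\mathcal I}|\de_\tau^2P|\le C\ell(\delta)\,W_\delta(\tau_i)/\delta .
\]
If $\delta\ge\rho_j$ for some $j\ne i$, then $P$ has two zeros in $\mathcal I$, counted with multiplicity. By (W2),
\[
W_\delta(\tau_i)\le C\max_{\mathcal I}|P|\le4C\delta^2\max_{\mathcal I}|\de_\tau^2P| .
\]
Hence $|\kappa_i|\le C\delta\,\ell(\delta)$ for all $\delta\in\,]0,1]$ with $\delta\ge\rho_j$. This proves the assertion when $\rho_j\le1$, and otherwise it is trivial.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T3}]
If (2) holds, all the products above are properly hyperbolic. Propositions \ref{P-equiv} and \ref{P-opt}, with $\ell=1$, then give (1).

Assume (1). Proper hyperbolicity implies well-posedness by Theorem \ref{T1}. Conversely, let \eqref{CP} be well-posed. In \S\ref{S-nec} we proved $(\mathrm L_\ell)$ for $\ell=1+\delta^{-\vartheta}$ and all small $\vartheta$. Label the roots smoothly, fix $j$ and $i\le d<m$, and put
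\[
F(t,x)=(\de_\tau^iR_d)\bigl(t,x;\tau_j(x)\bigr),\qquad\Pi(x)=\Pi_{d-i}\bigl(x;\tau_j(x)\bigr).
\]
By Lemma \ref{L-Pi}, $|F|\le C_\vartheta\Pi^{1-m\vartheta}$ on compact sets.

Near any $x_0$, the function $\Pi$ either vanishes identically or is comparable with $|x-x_0|^\nu$ for some integer $\nu\ge0$. In the second case choose $\vartheta$ with $m\vartheta\nu<1$. Since $F$ is smooth, its $x$-derivatives of order less than $\nu$ vanish at $x_0$, for all $t\ge0$. In either case $|F|\le C\Pi$ locally.

Finally, let $\tau_j$ be the root nearest to $\tau\in\R$. Then $|\tau_j-\tau_k|\le2|\tau-\tau_k|$ for all $k$, and Taylor's formula gives
\[
|R_d(\tau)|\le C\sum_{i=0}^d|\tau-\tau_j|^i\,\Pi_{d-i}(\tau_j)\le C'\,\Pi_d(\tau).
\]
By Proposition \ref{P-equiv}, $L$ is properly hyperbolic.
\end{proof}

\section{A counterexample}\label{S-ex}

\begin{Proposition}\label{P-ex}
There are smooth functions $a(x)\ge0$, $b(t,x)$ and $c(t,x)$, with $a$ bounded and $b$ entire in $t$, such that the Cauchy Problem is well-posed for
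\[
L=\de_t^2-(a\de_x)^2+b\,\de_x
\]
and is not well-posed for $L+c$.
\end{Proposition}

The roots $\pm a$ satisfy \eqref{CO}. By Theorem \ref{T1}, $L+c$ violates \eqref{explicit}. So does $L$, since \eqref{explicit} does not involve the term of order zero.

\begin{proof}
Let $I_n=\,]\frac1{n+1},\frac1n[$, and let $I_n'$ be its middle third. Choose $\chi_n\in\Ci_0(I_n)$ with $0\le\chi_n\le1$, $\chi_n=1$ on $I_n'$ and $|\chi_n^{(j)}|\le C_jn^{2j}$. Put
\[
a_n=e^{-n^3}\chi_n,\quad\mu_n=n^{5/2},\quad\beta_n(t)=4n^2\mu_ne^{i\mu_nt},\qquad a=\sum_na_n,\quad b=\sum_n\beta_na_n .
\]
Over $I_n$, the operator $L$ coincides with $L_n=\de_t^2-Y_n^2+\beta_nY_n$, where $Y_n=a_n\de_x$. Replacing $Y_n$ by $ik\mu_n$, with $k\in\R$, and setting $s=\mu_nt$, we are led to the equation
\begin{equation}\label{hill}
v''+q(s)v=0,\qquad q(s)=k^2+4in^2k\,e^{is}.
\end{equation}

\emph{Well-posedness for $L$.} The vector $(v',ikv)$ satisfies the system with matrix
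\[
\begin{pmatrix}0&ik-4n^2e^{is}\\ ik&0\end{pmatrix}.
\]
This matrix is skew-Hermitian up to a term of norm $4n^2$. So the propagator over at most one period has norm at most $e^{8\pi n^2}$. The propagator $\mathcal M(s)$ from $s$ to $s+2\pi$ is an entire function of $e^{is}$, and its eigenvalues do not depend on $s$. Letting $e^{is}\to0$, we see that they are $e^{\pm2\pi ik}$. By unitary triangularization, $\|\mathcal M^j\|\le1+j\|\mathcal M\|$. Hence, between any two times $t$ in $[0,T]$, the propagator has norm at most $e^{Cn^2}$, uniformly in $k$.

For any function $w$, the vector $V=(\de_tw,Y_nw)$ satisfies the symmetric hyperbolic system
\[
\de_tV=\begin{pmatrix}0&Y_n-\beta_n\\ Y_n&0\end{pmatrix}V+\begin{pmatrix}L_nw\\0\end{pmatrix}.
\]
In particular, the Problem for each $L_n$ is well-posed. If $Y_n$ is replaced by the skew-adjoint operator $Y_n+a_n'/2$, the spectral theorem bounds the propagator in $L^2$ by $e^{Cn^2}$. The vector $(V,\de_xV,\dots,\de_x^jV)$ satisfies $j+1$ copies of this modified system, up to terms of order zero with coefficients $O(n^{2j+2}e^{-n^3})$. For zero initial data, Duhamel's formula and Gr\"onwall's lemma give
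\begin{equation}\label{Vn}
\|V(t)\|_{H^j}\le C_j\,e^{Cn^2}\int_0^t\|L_nw\|_{H^j}\,dt',
\end{equation}
with constants independent of $n$.

Let $u^0$ solve \eqref{CP} for the operator $(\de_t-a\de_x)(\de_t+a\de_x)$. Let $w_n$ solve $L_nw_n=-\beta_nY_nu^0$ with zero initial data. It vanishes for $x\notin\supp\chi_n$. By \eqref{Vn} and the equation, each of its derivatives is $O(e^{-n^3/2})$ on compact time intervals. So $u^0+\sum_nw_n$ is a smooth solution of \eqref{CP} for $L$.

A solution with zero data vanishes where $a=0$, since $u_{tt}=0$ there. It then vanishes over each $I_n$, by uniqueness for $L_n$.
\smallskip

\emph{The term of order zero.} Take $k=1/4$ in \eqref{hill}. Let $\Psi(s)$ be the value at $s+2\pi$ of the solution with $v(s)=0$, $v'(s)=1$. The Floquet multipliers are $\pm i$, and $\Psi$ is a constant multiple of the product of the two Floquet solutions. Hence $\Psi'''+4q\Psi'+2q'\Psi=0$. Moreover, $\Psi=\sum_{j\ge0}\psi_je^{ijs}$ with $\psi_0=\sin(2\pi k)/k=4$. The differential equation gives
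\[
j\bigl(j^2-\tfrac14\bigr)\psi_j=in^2(4j-2)\,\psi_{j-1}.
\]
Thus $|\psi_j|\ge2|\psi_{j-1}|$ for $1\le j\le n$, and $|\psi_n|\ge2^n$.

Let $\mathcal D(z)$ be the trace of the monodromy matrix for the potential $q+ze^{-ins}$. It is an entire function, and by variation of constants
\[
\mathcal D'(0)=-\int_0^{2\pi}e^{-ins}\,\Psi(s)\,ds=-2\pi\psi_n .
\]
By Cauchy's inequality, there is $z_n$ with $|z_n|=2^{-n/2}$ and $|\mathcal D(z_n)|\ge2\pi\,2^{n/2}$. For $z=z_n$, therefore, there is a Floquet solution $v_n$ whose multiplier has modulus at least $2^{n/2}$. We normalize it by $|v_n(0)|+|v_n'(0)|=1$. The function
\[
c(t,x)=\sum_n\mu_n^2\,z_n\,e^{-in\mu_nt}\chi_n(x)
\]
is smooth. Over $I_n'$, the equation $(L+c)u=0$ has the solution
\[
u_n=v_n(\mu_nt)\,e^{i\xi_nx},\qquad\xi_n=\tfrac14\mu_ne^{n^3}.
\]

Suppose that the Problem for $L+c$ is well-posed, and solve it with $f=0$ and the initial data of $\chi_nu_n$. Each $\mathscr C^j$ norm of these data is $e^{O(n^3)}$. Over $I_n'$ the equation is strictly hyperbolic, with speeds $\pm e^{-n^3}$. So, for large $n$, the solution equals $u_n$ for $0\le t\le1$ near the midpoint of $I_n'$. There $|u_n|+|\de_tu_n|$ reaches the value $2^{(n/2)\lfloor\mu_n/2\pi\rfloor}$, whose logarithm is of order $n^{7/2}$. This contradicts the continuous dependence on the data, which follows from the open mapping theorem.
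\end{proof}

\end{document}
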